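\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{trace}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Convergence of harmonic maps]{A Short Proof of the Convergence Theorem for Harmonic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Sinaei's compactness theorem for harmonic maps on converging Riemannian manifolds, which treats non-collapsed, collapsed and singular limits at once.
\end{abstract}
\maketitle

The theory of harmonic maps between Riemannian manifolds goes back to Eells and Sampson \cite{ES}. It was extended to metric targets by Gromov--Schoen \cite{GS} and Korevaar--Schoen \cite{KS}, and to polyhedral domains by Eells--Fuglede \cite{EF}. Singular domains with a weighted measure appear naturally when manifolds collapse, as in Fukaya's work on the spectrum of the Laplacian \cite{F87}.

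Write $\mathcal M(n,D)$ for the class of closed connected Riemannian $n$-manifolds with diameter less than $D$ and $|\sec|\le1$. Each of them carries the probability measure $\dvol_M/\vol(M)$. By Fukaya \cite{F87,F88}, a measured Gromov--Hausdorff limit $(X,d,\mu)$ of such manifolds is a quotient of a manifold by $O(n)$. Its regular part $X_0$ is open and has full measure. It is a manifold with a continuous Riemannian metric $g$ which induces $d$ locally, and $\mu=\Phi\mu_g$, where $\mu_g$ is the volume measure of $g$. This is the meaning of the notation $(X,g,\Phi\mu_g)$ in the following result, the main theorem of \cite{Si}.

\begin{thm}[Sinaei]\label{main}
Suppose that $(M_i,g_i)\in\mathcal M(n,D)$ converge to $(X,g,\Phi\mu_g)$ in the measured Gromov--Hausdorff sense. Let $f_i$ be harmonic maps from $(M_i,g_i)$ to a closed Riemannian manifold $(N,h)$, whose energy densities satisfy $\sup_i\|e_{g_i}(f_i)\|_{L^\infty}<\infty$. Then a subsequence of $f_i$ converges to a harmonic map $f\in\mathcal H^1((X,\Phi\mu_g),N)$.
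\end{thm}

The definitions are recalled in Section \ref{background}. The proof also shows that $f$ is Lipschitz and that the normalized energies of the subsequence converge to the energy of $f$.

The proof in \cite{Si} distinguishes three kinds of limit. It relies on the fibration theorems, on smoothed and invariant metrics, on Schauder estimates in local covers, and on a lift to the frame bundle. The theorem can also be deduced from general results on lower Ricci bounds: from Honda's theorem on the convergence of gradients and Laplacians \cite[Theorem 1.3]{Ho}, or from the Mosco convergence of Cheeger energies due to Gigli--Mondino--Savar\'e \cite[Theorem 6.8]{GMS}. The latter was extended by Ambrosio--Honda \cite{AH} and given a direct Lagrangian proof by Nobili--Renzi--Vitillaro \cite{NRV}. These results contain the main difficulty, which is the convergence of Dirichlet integrals. They rest either on the Cheeger--Colding structure theory or on optimal transport and the Sobolev calculus of metric measure spaces.

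We use none of these tools. We replace the energy $E$ by an energy $E_t$ at scale $t$, which is defined without derivatives and therefore passes to measured Gromov--Hausdorff limits. For a Lipschitz field $\xi_i$ tangent to $N\subset\R^q$ along $f_i$, we prove on the smooth manifold $M_i$ that
\[
E_t(f_i+\xi_i)\ge E_t(f_i)-C\sqrt t .
\]
Letting $i\to\infty$ and then $t\to0$ gives the harmonic map equation. The inequality needs only the Jacobian of a flow, Bochner's formula and the maximum principle. The description of $X$ above, which is needed to state the theorem, enters only through Rademacher's theorem on $X_0$.

The ingredients have earlier sources. Energies at a fixed scale are due to Korevaar--Schoen \cite{KS} and were used on converging spaces by Kuwae--Shioya \cite{KuS}. Ours is a difference quotient of the Hopf--Lax formula, whose relation to the slope on metric spaces is studied in \cite{LV,AGS}. Testing that formula along a flow is a familiar device in optimal transport; compare \cite{Ku,AGS}. The heat flow estimates are those of the Bakry--\'Emery theory \cite{BGL}, and Ambrosio--Honda \cite{AH} use such estimates to prove lower semicontinuity of energies on varying spaces. Our contribution is to combine these into the inequality above, so that no Laplacian, heat flow or weak convergence of gradients has to be constructed on the limit.

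Section \ref{background} contains the definitions and three standard lemmas, with their proofs. Theorem \ref{main} is proved in Section \ref{proof}. The Appendix explains why the same proof works under a lower Ricci bound alone.

\section{Background}\label{background}

\subsection{Harmonic maps}
We use the sign convention $\Delta=\operatorname{div}\nabla$. Embed $N$ isometrically in $\R^q$ and let $\pi_N$ be the nearest point projection onto $N$. For $y\in N$, the matrix $T(y)=d\pi_N(y)$ is the orthogonal projection onto $T_yN$. If $f:M\to N$ is smooth, differentiating $f=\pi_N\circ f$ twice gives
\[
\Delta f=T(f)\Delta f+\Pi(f)(df,df),\qquad \Pi(f)(df,df)=\tr\Hess\pi_N(f)(df,df).
\]
The first term on the right is the tension field. Hence a harmonic map satisfies
\begin{equation}\label{normal}
\Delta f\perp T_fN,\qquad |\Delta f|\le C_N|df|^2 .
\end{equation}
Lipschitz weakly harmonic maps on smooth manifolds are smooth, so \eqref{normal} applies to the maps $f_i$ in either sense of the word harmonic.

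Now let $v$ be a Lipschitz function on $X$. By Rademacher's theorem in the charts of $X_0$, it is differentiable at $\mu$-almost every point $x$. Since $g$ is continuous, at such a point
\begin{equation}\label{rad}
\omega_x(r):=\max_{d(x,y)\le r}|v(y)-v(x)|=r\,|dv|(x)+o(r)\qquad\text{as }r\to0 .
\end{equation}
On $X$, and on any closed manifold with its normalized measure, we write
\[
E(v)=\frac12\int|dv|^2\,d\mu
\]
for both functions and $\R^q$-valued maps.

As in \cite{EF}, $\mathcal H^1(X)$ is the completion of the Lipschitz functions in the norm $(\int v^2+|dv|^2\,d\mu)^{1/2}$. For $U$ open, $\mathcal H^1_0(U)$ is the closure of those with compact support in $U$. The space $\mathcal H^1(X,N)$ consists of the maps in $\mathcal H^1(X,\R^q)$ with values in $N$ almost everywhere. A continuous $f\in\mathcal H^1(X,N)$ is \emph{harmonic} if
\begin{equation}\label{EL}
\int_X\Big(\langle df,d\eta\rangle+\langle\Pi(f)(df,df),\eta\rangle\Big)\,d\mu=0
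\end{equation}
for all bounded $\eta\in\mathcal H^1(X,\R^q)$. This is the weak form of $\Delta f+df(\nabla\ln\Phi)=\Pi(f)(df,df)$, with test maps that need not vanish near the singular set.

The definition can also be given in charts \cite{EF,Si}. Let $(y^k)$ be coordinates on $V\subset N$, with Christoffel symbols $\Gamma^k_{\alpha\beta}$, and put $f^k=y^k\circ f$. For $U$ open and relatively compact in $f^{-1}(V)$, and for bounded $\lambda\in\mathcal H^1_0(U)$, one requires
\begin{equation}\label{EL2}
\int_U\langle d\lambda,df^k\rangle\,d\mu=\int_U\lambda\,\Gamma^k_{\alpha\beta}(f)\langle df^\alpha,df^\beta\rangle\,d\mu .
\end{equation}
The next lemma yields both forms. We call an $\R^q$-valued map $\xi$ \emph{tangent along $f$} if $\xi(x)\in T_{f(x)}N$ for every $x$.

\begin{lemma}\label{criterion}
Let $f:X\to N$ be Lipschitz. Suppose that $E(f+\xi)\ge E(f)$ for every Lipschitz $\xi$ tangent along $f$. Then $f$ satisfies \eqref{EL} and \eqref{EL2}.
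\end{lemma}

\begin{proof}
For every real $s$ we have $0\le E(f+s\xi)-E(f)=s\int\langle df,d\xi\rangle\,d\mu+s^2E(\xi)$. Hence $\int\langle df,d\xi\rangle\,d\mu=0$. Since $|df|$ is bounded, by density we may assume that $\eta$ and $\lambda$ are Lipschitz and that $\lambda$ has compact support in $U$.

Take $\xi=T(f)\eta$. For $W\in T_yN$, the matrices $T$ and $D_WT$ at $y$ are symmetric, $TW=W$, and $(D_WT)W=\Hess\pi_N(W,W)$. By the product rule, $\langle df,d\xi\rangle$ is therefore almost everywhere the integrand of \eqref{EL}.

Next take $\xi=\lambda\,(\nabla^Ny^k)\circ f$, extended by zero. Then
\[
\langle df,d\xi\rangle=\langle d\lambda,df^k\rangle+\lambda\tr\Hess^Ny^k(df,df).
\]
Since $\Hess^Ny^k(\partial_\alpha,\partial_\beta)=-\Gamma^k_{\alpha\beta}$, this gives \eqref{EL2}.
\end{proof}

\subsection{Heat flow on manifolds}
Let $P_s=e^{s\Delta}$ be the heat semigroup of a closed manifold $M$. It preserves integrals and constant upper and lower bounds. We need two classical gradient estimates; see \cite{BGL}.

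\begin{lemma}\label{heat}
If $\Ric_M\ge-K$ with $K\ge0$, then for smooth $w$ and $s>0$,
\begin{align}
|\nabla P_sw|^2&\le e^{2Ks}P_s(|\nabla w|^2),\label{h1}\\
|\nabla P_sw|&\le e^{Ks}(2s)^{-1/2}\|w\|_{L^\infty}.\label{h2}
\end{align}
\end{lemma}

\begin{proof}
Put $a=e^{-2Ks}|\nabla P_sw|^2$. Bochner's formula gives $(\partial_s-\Delta)a\le0$. It follows that
\[
(\partial_s-\Delta)\big((P_sw)^2+2sa\big)\le-2|\nabla P_sw|^2+2a\le0 .
\]
By the maximum principle, $a\le P_s(|\nabla w|^2)$ and $2sa\le\|w\|^2_{L^\infty}$.
\end{proof}

\subsection{Convergence}
Let $\mu_i$ be the normalized measure of $M_i$. Measured Gromov--Hausdorff convergence \cite{F87} means that there are Borel maps $\psi_i:M_i\to X$ and numbers $\epsilon_i\to0$ such that $\psi_i$ changes distances by at most $\epsilon_i$, its image is $\epsilon_i$-dense, and $(\psi_i)_*\mu_i\to\mu$ weakly.

For maps $v_i:M_i\to\R^q$ and a continuous map $v:X\to\R^q$, we write $v_i\to v$ if
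\[
\sup_{M_i}|v_i-v\circ\psi_i|\to0 .
\]
In that case $v_i(x_i)\to v(x)$ whenever $\psi_i(x_i)\to x$. This is the convergence of maps of Grove--Petersen \cite{GP}, which is the notion used in \cite{Si}. The following lemma records the Arzel\`a--Ascoli theorem and McShane's extension formula in this setting.

\begin{lemma}\label{lip}
\leavevmode
\begin{enumerate}[i.]
\item Any sequence of $L$-Lipschitz maps $f_i:M_i\to N\subset\R^q$ has a subsequence converging to an $L$-Lipschitz map $f:X\to N\subset\R^q$.
\item Any $L$-Lipschitz function $\eta:X\to\R$ is a limit of $L$-Lipschitz functions $\eta_i:M_i\to\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
i. Choose $\sigma_i:X\to M_i$ with $d(\psi_i\sigma_ix,x)\le\epsilon_i$. Then
\[
|f_i(\sigma_ix)-f_i(\sigma_iy)|\le L\,(d(x,y)+3\epsilon_i).
\]
A diagonal subsequence of $f_i\circ\sigma_i$ converges on a countable dense set. By this inequality it converges uniformly to an $L$-Lipschitz map $f$. Since $d(\sigma_i\psi_ip,p)\le2\epsilon_i$ for $p\in M_i$, we get $f_i\to f$.

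ii. The function $\eta_i(p)=\inf_{p'\in M_i}\{\eta(\psi_ip')+L\,d(p,p')\}$ is $L$-Lipschitz and lies between $\eta\circ\psi_i-L\epsilon_i$ and $\eta\circ\psi_i$.
\end{proof}

\section{Proof of the Convergence Theorem}\label{proof}

Let $v$ be a continuous function on a compact metric space with a probability measure $\mu$. For $0<t\le1$ define
\begin{equation}\label{def}
e_tv(x)=\max_y\left\{\frac{|v(y)-v(x)|}{t}-\frac{d(x,y)^2}{2t^2}\right\},\qquad E_t(v)=\int e_tv\,d\mu .
\end{equation}
For a map into $\R^q$, $E_t$ is the sum over the $q$ components. An average of squared difference quotients over balls would approximate the energy only up to a dimensional constant, and the dimension drops under collapse. The maximum in \eqref{def} produces no such constant.

The function $e_tv$ is continuous. Suppose that $v$ is $L$-Lipschitz. The expression in braces vanishes at $y=x$ and is at most $L\rho-\rho^2/2$, where $\rho=d(x,y)/t$. Therefore
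\begin{equation}\label{range}
0\le e_tv\le L^2/2,\qquad\text{and every maximizer $y$ satisfies }d(x,y)\le2Lt .
\end{equation}

The proof has three steps.

\medskip
\noindent\textbf{Step I: Passing to the limit.} For fixed $t$, the functional $E_t$ is continuous along the sequence. On $X$ it tends to $E$ as $t\to0$.

\smallskip
\noindent\textbf{Step II: Estimates on a fixed manifold.} For functions with bounded gradient and Laplacian, we compare $E_t$ with $E$, with errors independent of $i$.

\smallskip
\noindent\textbf{Step III: Harmonicity of the limit.} We apply these estimates to the components of $f_i$ and use that $\Delta f_i$ is normal to $N$.

\subsection{Step I: Passing to the limit}

\begin{prop}\label{limit}
Let $v$ be a Lipschitz function on $X$.
\begin{enumerate}[i.]
\item If $v_i\in C(M_i)$ and $v_i\to v$, then $E_t(v_i)\to E_t(v)$ for each fixed $t$.
\item $E_t(v)\to E(v)$ as $t\to0$.
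\end{enumerate}
\end{prop}

\begin{proof}
i. Let $B_i(x,y)$ and $B(x,y)$ be the expressions in braces in \eqref{def} for $v_i$ and $v$. Then $B_i(x,y)-B(\psi_ix,\psi_iy)\to0$ uniformly on $M_i\times M_i$. The function $B$ is uniformly continuous and $\psi_i(M_i)$ is $\epsilon_i$-dense, so maximizing over $y$ gives $e_tv_i\to e_tv$. Hence
\[
E_t(v_i)=\int_Xe_tv\;d\big((\psi_i)_*\mu_i\big)+o(1)\longrightarrow E_t(v).
\]

ii. Let $L$ be a Lipschitz constant of $v$. By \eqref{range},
\[
e_tv(x)=\sup_{0\le\rho\le2L}\left\{\frac{\omega_x(t\rho)}{t}-\frac{\rho^2}{2}\right\}.
\]
At a point where \eqref{rad} holds, the expression in braces tends to $\rho|dv|(x)-\rho^2/2$, uniformly for $\rho\in[0,2L]$. Since $|dv|(x)\le L$, we get $e_tv(x)\to\frac12|dv|^2(x)$. The claim follows from \eqref{range} and dominated convergence.
\end{proof}

\subsection{Step II: Estimates on a fixed manifold}

\begin{prop}\label{key}
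Let $M$ be a closed manifold with $\Ric\ge-K$, where $K\ge0$, and let $\mu$ be its normalized measure. Let $v$ be a smooth function with $|\nabla v|\le L$ and $|\Delta v|\le L$, and let $\xi$ be an $L$-Lipschitz function. Then for $0<t\le1$,
\begin{align}
E_t(v+\xi)&\ge E(v)-\int_M\xi\,\Delta v\,d\mu-Ct,\label{lower}\\
E_t(v)&\le E(v)+C\sqrt t,\label{upper}
\end{align}
where $C$ depends only on $K$ and $L$.
\end{prop}

In both proofs, $C$ may change from line to line but depends only on $K$ and $L$.

\begin{proof}[Proof of \eqref{lower}]
Both sides are continuous under uniform convergence of $\xi$. By mollification, $\xi$ is a uniform limit of smooth $(L+1)$-Lipschitz functions, so we may assume that it is such a function.

Let $F_s$ be the flow of $\nabla v$. The chain rule and the Cauchy--Schwarz inequality give
\begin{align*}
(v+\xi)(F_tx)-(v+\xi)(x)&=\int_0^t\langle\nabla v+\nabla\xi,\nabla v\rangle(F_sx)\,ds,\\
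d(x,F_tx)^2&\le t\int_0^t|\nabla v|^2(F_sx)\,ds .
\end{align*}
Taking $y=F_tx$ in \eqref{def}, we obtain
\begin{equation}\label{flow}
e_t(v+\xi)(x)\ge\frac1t\int_0^tH(F_sx)\,ds,\qquad H=\tfrac12|\nabla v|^2+\langle\nabla\xi,\nabla v\rangle .
\end{equation}
The Jacobian of $F_s$ is $J_s=\exp\int_0^s(\Delta v)\circ F_\tau\,d\tau$, so $|J_s-1|\le Cs$. Since $|H|\le C$, a change of variables gives
\[
\int_MH\circ F_s\,d\mu\ \ge\ \int_M(H\circ F_s)\,J_s\,d\mu-Cs\ =\ \int_MH\,d\mu-Cs .
\]
Integration by parts shows that $\int H\,d\mu=E(v)-\int\xi\,\Delta v\,d\mu$. Integrating \eqref{flow} over $M$ now proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Put $G=P_t(|\nabla v|^2)$. Then $0\le G\le L^2$ and $\int G\,d\mu=2E(v)$. We apply \eqref{h2} to $|\nabla v|^2$ and to $\Delta v$:
\begin{equation}\label{G}
|\nabla G|\le\frac{C}{\sqrt t},\qquad
|\nabla P_tv-\nabla v|\le\int_0^t|\nabla P_s\Delta v|\,ds\le C\sqrt t .
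\end{equation}
The second estimate and \eqref{h1} give, at every point of $M$,
\begin{equation}\label{major}
|\nabla v|^2\le|\nabla P_tv|^2+2L\,|\nabla P_tv-\nabla v|\le e^{2Kt}G+C\sqrt t\le G+C\sqrt t .
\end{equation}

Fix $x$, let $y$ be a maximizer in \eqref{def}, and put $\rho=d(x,y)/t$. By the mean value theorem on a minimizing geodesic from $x$ to $y$, there is a point $z$ on that geodesic with $|v(y)-v(x)|\le t\rho\,|\nabla v|(z)$. By \eqref{range}, $d(x,z)\le2Lt$. Using \eqref{major} and then the first estimate in \eqref{G}, we find
\[
e_tv(x)\le\rho|\nabla v|(z)-\tfrac12\rho^2\le\tfrac12|\nabla v|^2(z)\le\tfrac12G(z)+C\sqrt t\le\tfrac12G(x)+C\sqrt t .
\]
Integration over $M$ proves \eqref{upper}.
\end{proof}

\subsection{Step III: Harmonicity of the limit}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\Ric_{M_i}\ge-(n-1)$. By hypothesis $|df_i|$ is uniformly bounded, and by \eqref{normal} so is $|\Delta f_i|$. By Lemma \ref{lip}.i, after passing to a subsequence, $f_i$ converges to a Lipschitz map $f:X\to N$. In particular $f\in\mathcal H^1((X,\Phi\mu_g),N)$.

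Let $\xi$ be Lipschitz and tangent along $f$. Lemma \ref{lip}.ii, applied to each component, gives uniformly Lipschitz maps $\eta_i:M_i\to\R^q$ with $\eta_i\to\xi$. Put
\[
\xi_i=T(f_i)\,\eta_i .
\]
These maps are uniformly Lipschitz and converge to $T(f)\xi=\xi$. They are tangent along $f_i$, so $\langle\xi_i,\Delta f_i\rangle=0$ by \eqref{normal}.

Apply Proposition \ref{key} to each component of $f_i$ and the corresponding component of $\xi_i$, and add the results. The terms containing the Laplacian sum to zero, and we are left with
\[
E_t(f_i+\xi_i)+Ct\ \ge\ E(f_i)\ \ge\ E_t(f_i)-C\sqrt t ,
\]
where $C$ is independent of $i$ and $t$. Let first $i\to\infty$ and then $t\to0$. By Proposition \ref{limit},
\[
E(f+\xi)\ \ge\ \limsup_{i\to\infty}E(f_i)\ \ge\ \liminf_{i\to\infty}E(f_i)\ \ge\ E(f).
\]
By Lemma \ref{criterion}, $f$ is harmonic. The choice $\xi=0$ shows in addition that $E(f_i)\to E(f)$.
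\end{proof}

\section{Appendix: Lower Ricci bounds}

Suppose that the bound $|\sec|\le1$ is weakened to $\Ric_{M_i}\ge-K$, and that the limit $(X,d,\mu)$ is not a point. Cheeger \cite{Ch} and Cheeger--Colding \cite{CC} proved the following substitute for Rademacher's theorem; see also \cite[\S2.3]{Ho}. The space $X$ has a measurable cotangent bundle with Euclidean fibers. Every Lipschitz function $v$ has a differential $dv$, defined almost everywhere, which obeys the usual rules of calculus. At almost every $x$,
\[
|dv|(x)=\limsup_{y\to x}\frac{|v(y)-v(x)|}{d(x,y)}=\liminf_{r\to0}\frac1r\max_{d(x,y)=r}|v(y)-v(x)| .
\]
These two equalities imply \eqref{rad}. Since Proposition \ref{key} requires only a lower Ricci bound, the proof above applies unchanged, and a subsequence of $f_i$ converges to a Lipschitz map satisfying \eqref{EL} and \eqref{EL2} on $(X,d,\mu)$. This extension can also be deduced from \cite[Theorem 1.3]{Ho}. The results quoted in this appendix are not used in the proof of Theorem \ref{main}.

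\end{document}
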